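\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\po}{\mathcal P}
\newcommand{\balpha}{\pmb{\alpha}}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}

\begin{document}

\title[A short solution of the semi-discrete Gauss Image Problem]{A short solution of the semi-discrete Gauss Image Problem under the weak Aleksandrov condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A20, 52A38, 52B11, 49Q22}
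\keywords{Gauss Image Problem, weak Aleksandrov condition, convex polytope, semi-discrete transport}

\begin{abstract}
We give a short, elementary proof of Semenov's theorem that the weak Aleksandrov condition suffices to solve the Gauss Image Problem for a discrete measure and an absolutely continuous one. The usual functional is maximized over a cube, and the pigeonhole principle shows that every maximizer is a solution. A variant of the argument gives a bound on the solution that does not involve the number of atoms, and Bertrand's theorem for general measures follows by approximation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Gauss Image Problem of B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{GIP} asks when the normals of a convex body carry one measure on the sphere to another. Let $\kno$ be the set of convex bodies in $\rn$ having the origin as an interior point. For $K\in\kno$ and $\omega\subset\sn$, let $\balpha_K(\omega)$ be the set of outer unit normals of $K$ at the boundary points whose directions lie in $\omega$. An absolutely continuous measure $\lambda$ on $\sn$ then gives rise to the Borel measure
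\begin{equation}
\lambda(K,\omega):=\lambda(\balpha_K(\omega)).
\end{equation}

\smallskip
\noindent\textbf{The Gauss Image Problem} (\cite{GIP}). \textit{For which measures $\lambda$ and $\mu$ on $\sn$ is there a body $K\in\kno$ with $\mu=\lambda(K,\cdot)$?}
\smallskip

The case of the spherical Lebesgue measure $\lambda$ is the problem of prescribing integral curvature, which Aleksandrov solved in \cite{Aleks}. Oliker \cite{Oliker} found its variational formulation and its link with mass transport, and Bertrand \cite{Bertrand16} gave a proof by transport methods. To state the known results for other $\lambda$, put
\begin{equation}
U_\eps(\omega):=\{u\in\sn : u\cdot v>\eps \text{ for some } v\in\omega\},\qquad \eps\geq 0.
\end{equation}
By \cite{GIP}, a solution exists if $\lambda$ is absolutely continuous, the total masses agree, and $\mu(\omega)<\lambda(U_0(\omega))$ for every compact spherically convex set $\omega$. This is the Aleksandrov condition. It can fail for solvable problems when $\lambda$ vanishes on an open set, and Semenov \cite{Semenov} replaced it by the following necessary condition.

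\begin{defi}\label{def:weak}
A Borel measure $\mu$ on $\sn$ is \emph{weakly Aleksandrov related} to a Borel measure $\lambda$ if $\mu(\sn)=\lambda(\sn)$ and every closed subset $\omega$ of a closed hemisphere admits an $\eps\in(0,1)$ with
\begin{equation}\label{eq:weak}
\mu(\omega)\leq\lambda(U_\eps(\omega)).
\end{equation}
\end{defi}

In \cite{Semenov} the set $U_\eps(\omega)$ is written $\omega_{\frac\pi2-\alpha}$, where $\eps=\sin\alpha$. We call $\mu$ \emph{discrete} if $\mu=\sum_{i=1}^m\mu_i\delta_{v_i}$ with distinct $v_i\in\sn$ and $\mu_i>0$. In that case $\po_\mu$ denotes the family of polytopes $\conv\{\beta_1v_1,\dots,\beta_mv_m\}$ with all $\beta_i>0$. Our purpose is to give a simple proof of the main theorem of \cite{Semenov}.

\begin{thm}[V. Semenov \cite{Semenov}]\label{main}
Let $\lambda$ be an absolutely continuous Borel measure on $\sn$, and let $\mu$ be a discrete measure on $\sn$ that is not concentrated on a closed hemisphere. If $\mu$ is weakly Aleksandrov related to $\lambda$, then $\mu=\lambda(P,\cdot)$ for some $P\in\po_\mu$.
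\end{thm}

We know of two earlier proofs. Semenov maximizes the functional of \cite{Oliker,GIP} over all of $\po_\mu$, where a maximizing sequence may degenerate. He sorts the vertices by their rates of degeneration, studies the functional under a rescaling of some of the vertices, and repairs the sequence by induction on the number of rates. A theorem of \cite{GIP} then identifies the limit as a solution. Bertrand \cite{Bertrand23} proves a more general statement, in which $\mu$ need not be discrete (Theorem \ref{thm:general} below). He constructs a transport plan of bounded cost, compares it with an optimal plan through the cycles of a finite graph, and builds a Kantorovich potential from a formula of Rockafellar--R\"uschendorf type.

We keep the functional but confine the logarithms of the radii $\beta_i$ to a cube $[0,L]^m$, so that a maximizer exists trivially. At a maximizer, a point that receives too little mass has coordinate $L$, and a point that receives too much has coordinate $0$. If the maximizer is not a solution, both kinds occur, and for large $L$ there is a wide gap between two consecutive coordinates. The points above the gap then violate \eqref{eq:weak}. The proof uses neither maximizing sequences nor transport plans, and it quotes no result on the Gauss Image Problem. Its only analytic tool is dominated convergence.

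The ingredients are known, and we reprove each in a few lines. The two lemmas of Section \ref{sec:weak} are versions of Proposition 3.2 and Lemma 4.3 of \cite{Semenov}, and the idea of applying the weak Aleksandrov condition at a gap in the radii is Semenov's. The derivative formula in Lemma \ref{lem:derivative} is standard in semi-discrete transport; see \cite{AHA} for the quadratic cost. Condition \eqref{eq:weak} is a form of Hall's marriage condition, whose role for costs with infinite values is studied in \cite{ASW}. What we add is the restriction to a cube and the use of the signs of the derivatives on its boundary. These replace the whole analysis of degeneration.

The proof of Theorem \ref{main} is complete at the end of Section \ref{sec:proof}. Section \ref{sec:bound} is a supplement, in which the same method yields Bertrand's existence theorem.

\section{Preliminaries}\label{sec:prelim}

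All measures are finite, and $\lambda$ is extended to the Lebesgue measurable sets. Up to and including Proposition \ref{prop:bound}, the measures $\mu$ and $\lambda$ satisfy the hypotheses of Theorem \ref{main}. For $x\in\mathbb R^m$ consider the polytope $P_x\in\po_\mu$ and its support function,
\begin{equation}
P_x:=\conv\{e^{x_1}v_1,\dots,e^{x_m}v_m\},\qquad h_x(u):=\max_i e^{x_i}\,u\cdot v_i .
\end{equation}
No closed hemisphere contains all the $v_i$. Hence $h_x>0$ on $\sn$, that is, $P_x\in\kno$. Let
\begin{equation}
C_i(x):=\{u\in\sn : e^{x_i}\,u\cdot v_i>e^{x_j}\,u\cdot v_j \text{ for all } j\neq i\}.
\end{equation}
These open sets are pairwise disjoint, and some of them may be empty.

\begin{lem}\label{lem:cells}
The sets $C_i(x)$ cover $\sn$ up to a $\lambda$-null set, and
\begin{equation}
\lambda(P_x,\cdot)=\sum_{i=1}^m\lambda(C_i(x))\,\delta_{v_i}.
\end{equation}
\end{lem}

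\begin{proof}
A unit vector lying in no $C_i(x)$ is orthogonal to one of the nonzero vectors $e^{x_i}v_i-e^{x_j}v_j$, $i\ne j$, and great subspheres are $\lambda$-null. If $u\in C_i(x)$, then $e^{x_i}v_i$ is the unique point of $P_x$ with outer normal $u$, so $u\in\balpha_{P_x}(\omega)$ if and only if $v_i\in\omega$.
\end{proof}

We therefore have to find an $x$ at which all the \emph{deficits}
\begin{equation}
d_i(x):=\mu_i-\lambda(C_i(x))
\end{equation}
vanish. Since $\mu$ and $\lambda$ have the same total mass, $\sum_i d_i(x)=0$ for every $x$.

\section{The Weak Aleksandrov Condition at a Gap}\label{sec:weak}

For $I\subset\{1,\dots,m\}$ write $\omega_I:=\{v_i: i\in I\}$. We first choose one constant for all of these sets.

\begin{lem}\label{lem:uniform}
There is an $\eps\in(0,1)$ such that
\begin{equation}\label{eq:hall}
\sum_{i\in I}\mu_i\leq\lambda(U_\eps(\omega_I))\qquad\text{for all } I\subset\{1,\dots,m\}.
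\end{equation}
\end{lem}

\begin{proof}
There are finitely many $I$, and $U_\eps(\omega_I)$ grows as $\eps$ decreases, so we may treat each $I$ separately. If $\omega_I$ lies in a closed hemisphere, use \eqref{eq:weak}. Otherwise $\max_{i\in I}u\cdot v_i$ has a positive minimum over $u\in\sn$, and $U_\eps(\omega_I)=\sn$ for small $\eps$.
\end{proof}

Fix such an $\eps$. Points that lie much farther out than all the others receive, together, at least their share of $\lambda$.

\begin{lem}\label{lem:gap}
If $x_i-x_j\geq\log(1/\eps)$ for all $i\in I$ and $j\notin I$, then $\sum_{i\in I}d_i(x)\leq0$.
\end{lem}

\begin{proof}
Let $u\cdot v_i>\eps$ for some $i\in I$. For every $j\notin I$,
\begin{equation}
e^{x_i}\,u\cdot v_i>\eps e^{x_i}\geq e^{x_j}\geq e^{x_j}\,u\cdot v_j ,
\end{equation}
so $u\notin C_j(x)$. Lemma \ref{lem:cells} gives $\lambda(U_\eps(\omega_I))\leq\sum_{i\in I}\lambda(C_i(x))$, and the claim follows from \eqref{eq:hall}.
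\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

Define $F:\mathbb R^m\to\mathbb R$ by
\begin{equation}
F(x):=\sum_{i=1}^m\mu_ix_i-\int_{\sn}\log h_x\,d\lambda .
\end{equation}
The integral is finite because $h_x$ is positive and continuous.

\begin{lem}\label{lem:derivative}
The function $F$ is continuous, and $\partial F/\partial x_i=d_i$ everywhere on $\mathbb R^m$.
\end{lem}

\begin{proof}
For fixed $u$, the function $\log h_x(u)$ is the maximum of $x_j+\log(u\cdot v_j)$ over the $j$ with $u\cdot v_j>0$. It is therefore $1$-Lipschitz in $x$, and $F$ is continuous. If $u\in C_j(x)$, the maximum is attained only at $j$, so the derivative of $\log h_x(u)$ with respect to $x_i$ is $1$ if $j=i$ and $0$ otherwise. This accounts for $\lambda$-almost every $u$, and the difference quotients are bounded by $1$. Dominated convergence gives $\partial F/\partial x_i=\mu_i-\lambda(C_i(x))$.
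\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $L:=(m-1)\log(1/\eps)>0$, and let $x$ maximize $F$ on the cube $[0,L]^m$. By Lemma \ref{lem:derivative},
\begin{equation}\label{eq:signs}
d_i(x)>0\ \Longrightarrow\ x_i=L,\qquad\qquad d_i(x)<0\ \Longrightarrow\ x_i=0 .
\end{equation}
Suppose that some deficit is nonzero. The deficits sum to zero, so both signs occur, and hence $\min_i x_i=0$ and $\max_i x_i=L$. When the coordinates are listed in increasing order, two consecutive ones differ by at least $L/(m-1)=\log(1/\eps)$. Let $I$ be the set of indices whose coordinates lie above this gap. By \eqref{eq:signs}, $I$ contains every index with a positive deficit and none with a negative deficit. Thus $\sum_{i\in I}d_i(x)>0$, contrary to Lemma \ref{lem:gap}.

Hence all deficits vanish, and $\mu=\lambda(P_x,\cdot)$ by Lemma \ref{lem:cells}.
\end{proof}

\section{The Inner and Outer Radii and General Measures}\label{sec:bound}

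Semenov suggests treating a general $\mu$ by discretization, and points out the obstacle: his bound on the ratio of the inner and outer radii \cite[Proposition 6.2]{Semenov} depends on the discretization. So does our value of $L$. The dependence on $m$ disappears if we count well separated directions instead of atoms. The idea of working at a fixed scale set by the weak Aleksandrov constant also underlies the graph construction in \cite{Bertrand23}. Below, $B^n$ is the unit ball.

\begin{prop}\label{prop:bound}
Let $\eps\in(0,1)$ satisfy \eqref{eq:hall}, and put $N:=\lceil(5/\eps)^n\rceil$ and $\gamma:=\min_{u\in\sn}\max_i u\cdot v_i$. Then there is a $P\in\po_\mu$ with $\mu=\lambda(P,\cdot)$ and
\begin{equation}
\gamma B^n\subset P\subset(2/\eps)^N B^n .
\end{equation}
\end{prop}

\begin{proof}
Put $b:=\log(2/\eps)$ and $L:=Nb$, and let $x$ maximize $F$ on $[0,L]^m$. Then $\gamma\leq h_x\leq e^L$, which gives the inclusions for $P=P_x$. Suppose that some deficit is nonzero.

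For $0\leq k<N$ let $I_k:=\{i: x_i>kb\}$. As before, \eqref{eq:signs} gives $\sum_{i\in I_k}d_i(x)>0$. By \eqref{eq:hall} and Lemma \ref{lem:cells}, the set $U_\eps(\omega_{I_k})$ must then meet some $C_j(x)$ with $j\notin I_k$. So there are $u_k\in\sn$ and $w_k\in\omega_{I_k}$ with
\begin{equation}
u_k\cdot w_k>\eps,\qquad h_x(u_k)\leq e^{kb}.
\end{equation}
If $k<l<N$, then $w_l=v_i$ for an index $i$ with $x_i>(k+1)b$, and
\begin{equation}
u_k\cdot w_l\leq e^{-x_i}h_x(u_k)<e^{-b}=\eps/2 .
\end{equation}
Hence $|w_k-w_l|>\eps/2$. The $N$ balls of radius $\eps/4$ centered at the $w_k$ are thus disjoint, and they lie in $(1+\eps/4)B^n$. Comparing volumes gives $N\leq(1+4/\eps)^n<(5/\eps)^n$, a contradiction.
\end{proof}

The discretization can now be carried out. From here on $\mu$ need not be discrete.

\begin{thm}[J. Bertrand \cite{Bertrand23}]\label{thm:general}
Let $\mu$ and $\lambda$ be Borel measures on $\sn$ of equal total mass, with $\lambda$ absolutely continuous and $\mu$ not concentrated on a closed hemisphere. Suppose that \eqref{eq:weak} holds with a single $\eps\in(0,1)$ for all closed subsets $\omega$ of closed hemispheres. Then $\mu=\lambda(K,\cdot)$ for some $K\in\kno$.
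\end{thm}

\begin{proof}
We first show that, after decreasing $\eps$, \eqref{eq:weak} holds for all closed $\omega\subset\sn$. If not, there are nonempty closed sets $\omega_k$ with
\begin{equation}\label{eq:bad}
\mu(\omega_k)>\lambda(U_{1/k}(\omega_k)).
\end{equation}
Along a subsequence they converge in the Hausdorff metric to a closed set $\omega$, and then $\limsup\mu(\omega_k)\leq\mu(\omega)$. For each $\delta>0$ we have $U_\delta(\omega)\subset U_{1/k}(\omega_k)$ for large $k$. Hence $\lambda(U_0(\omega))\leq\mu(\omega)$. For $k>1/\eps$ the set $\omega_k$ lies in no closed hemisphere, so $\omega$ lies in no open hemisphere. The convex cone $\{y\in\rn: y\cdot v\leq0\text{ for all }v\in\omega\}$ therefore has empty interior. It follows that $U_0(\omega)$ has full $\lambda$-measure, so $\mu$ is concentrated on $\omega$. On the other hand, \eqref{eq:bad} provides unit vectors $u_k\notin U_{1/k}(\omega_k)$, and a limit point $u$ of these satisfies $u\cdot v\leq0$ for all $v\in\omega$. Thus $\omega$ lies in a closed hemisphere, a contradiction.

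Now split $\sn$ into finitely many Borel sets of diameter less than $1/k$, and move the $\mu$-mass of each set to one of its points. The resulting discrete measures $\nu_k$ converge weakly to $\mu$. If $k>2/\eps$, if $\omega$ is a set of atoms of $\nu_k$, and if $\omega'$ is its closed $1/k$-neighborhood in $\sn$, then
\begin{equation}
\nu_k(\omega)\leq\mu(\omega')\leq\lambda(U_\eps(\omega'))\leq\lambda(U_{\eps/2}(\omega)).
\end{equation}
The number $\gamma_0:=\min_{u\in\sn}\max_{v\in\operatorname{supp}\mu}u\cdot v$ is positive, and every point of $\operatorname{supp}\mu$ is within $1/k$ of an atom of $\nu_k$. So, for large $k$, Proposition \ref{prop:bound} applies to $\nu_k$ with the constant $\eps/2$ and with $\gamma\geq\gamma_0/2$. It gives polytopes $K_k$ with $\nu_k=\lambda(K_k,\cdot)$, all lying between two fixed balls centered at the origin. By the Blaschke selection theorem, a subsequence converges to some $K\in\kno$.

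Support functions are differentiable almost everywhere. Hence, for almost every $u\in\sn$, each of the bodies $K_k$ and $K$ has exactly one point with outer normal $u$; see \cite[Section 1.7]{S14}. Let $T_k(u)$ and $T(u)$ be the directions of these points. Then $\nu_k$ and $\lambda(K,\cdot)$ are the images of $\lambda$ under $T_k$ and $T$. Any limit of points of $K_k$ with normal $u$ is a point of $K$ with normal $u$, so $T_k\to T$ almost everywhere. By dominated convergence $\nu_k\to\lambda(K,\cdot)$ weakly, and so $\mu=\lambda(K,\cdot)$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:general} is \cite[Conjecture 6.3]{Semenov} with $\eps$ required to be independent of $\omega$. A solution $K$ always provides such an $\eps$: if $rB^n\subset K\subset RB^n$, then $\balpha_K(\omega)\subset U_\eps(\omega)$ for all $\omega$ whenever $\eps<r/R$. For a general $\mu$, Definition \ref{def:weak} does not provide one, so the conjecture has to be read in this uniform sense.

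To see this, parametrize $S^1$ by $\theta\in(-\pi,\pi]$ and let $\ell$ be arc length. Let $\lambda$ be the restriction of $\ell$ to the complement of $\{\frac\pi4<|\theta|<\frac\pi2\}$, and let $\mu=\frac\pi2\delta_0+\frac12\ell$. Both have mass $\frac{3\pi}2$. Let $\omega$ be a closed subset of a closed half circle. If $\ell(\omega)=0$, then \eqref{eq:weak} holds with $\eps=\frac12$. If $\ell(\omega)>0$, then $\ell(U_0(\omega))\geq\pi+\ell(\omega)$, so $\lambda(U_0(\omega))\geq\frac\pi2+\ell(\omega)>\mu(\omega)$, and \eqref{eq:weak} holds for small $\eps$. Thus $\mu$ is weakly Aleksandrov related to $\lambda$. However, for any $\eps\in(0,1)$ the arc $\omega=\{|\theta|\leq\arcsin\eps\}$ satisfies $\lambda(U_\eps(\omega))=\frac\pi2<\mu(\omega)$. Hence this pair admits no solution.
\end{rmk}

\end{document}
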